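\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RS}{\mathrm{S}}
\newcommand{\CA}{\mathfrak{A}}
\newcommand{\CB}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Recovering JB$^*$-algebras from their positive spheres]{Recovering order unit spaces and unital JB$^*$-algebras from their positive spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CA$ and $\CB$ be unital JB$^*$-algebras, and let $\RS_{\CA^+}$ and $\RS_{\CB^+}$ be their sets of positive norm-one elements. We give a short proof that each surjective isometry $\Delta:\RS_{\CA^+}\to\RS_{\CB^+}$ is the restriction of a unique Jordan $^*$-isomorphism. When $\CA$ and $\CB$ are JBW$^*$-algebras and the type $I_2$ part of $\CA$ is atomic, this is a theorem of Peralta and Saavedra. Our argument needs neither of these two assumptions, and so it also covers all unital C$^*$-algebras.

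The proof uses no projections and no structure theory. It shows that a surjective isometry between the positive spheres of any two order unit spaces extends to a unital linear order isomorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much of a Banach space can be read from the distances between its norm-one elements? Tingley's problem \cite{Tingley} asks whether a surjective isometry between two unit spheres must be the restriction of a real linear map. It has been studied intensively for operator algebras (see \cite{PeSurvey,MO}), and a solution for all Banach spaces was recently announced in \cite{OpenAI}.

In a C$^*$-algebra or a JB$^*$-algebra $\CA$ one can retain much less, namely the \emph{positive sphere} $\RS_{\CA^+}=\{a\in\CA: a\geq 0,\ \|a\|=1\}$. The corresponding question, recorded in \cite{PeSurvey}, is whether a surjective isometry between positive spheres comes from a Jordan $^*$-isomorphism. Results about whole spheres do not apply to such a map. Affirmative answers were given by G.~Nagy for matrix algebras \cite{Nagy} and by A.M.~Peralta for $B(H)$ \cite{PePositive}. C.-W.~Leung, C.-K.~Ng and N.-C.~Wong treated commutative unital C$^*$-algebras \cite{LNW21}, AW$^*$-algebras \cite{LNW25} and, very recently, unital C$^*$-algebras of real rank zero \cite{LNW26}. The commutative non-unital case is due to K.~Ezumi, M.-R.~Lin and T.~Miura \cite{ELM}.

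The work closest to this note is that of A.M.~Peralta and P.~Saavedra \cite{PS25}, who obtained the extension for JBW$^*$-algebras $\CA$ and $\CB$ provided that the type $I_2$ part of $\CA$ is atomic. Their proof, like that of \cite{LNW25}, goes through the lattice of projections. Projections are first characterized metrically, a step since shortened in \cite{PS26}. Their order and orthogonality are recovered by means of a two-projections theory for Jordan algebras. A Jordan version of Dye's theorem then provides an isomorphism away from the type $I_2$ part, while spin factors are handled separately. Finally, this isomorphism is shown to agree with the given isometry. The proof in \cite{LNW26} also rests on a Dye-type theorem, for closed projections in the bidual.

We show that all these steps can be bypassed, because the theorem is really one about order unit spaces. For a self-adjoint element $v$, write $M(v)$ for the least real number $t$ with $v\leq t\one$. Then
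\[
\|a-b\|=\max\{M(a-b),\,M(b-a)\}.
\]
The main observation is that, near the unit, the metric of the positive sphere determines each of these two \emph{one-sided distances}, and not just their maximum.

In Section~\ref{sec:unit} we fix the notation and prove, by a midpoint argument, that an isometry between positive spheres preserves the unit (Proposition~\ref{p:unit}).

Section~\ref{sec:onesided} contains the recovery of the one-sided distances (Proposition~\ref{p:onesided}). It allows us to extend the isometry from a neighbourhood of the unit to an order interval, where Mankiewicz's theorem makes it linear (Proposition~\ref{p:local}).

In Section~\ref{sec:main} we show that the linear map so obtained agrees with the isometry everywhere. This gives the extension theorem for order unit spaces (Theorem~\ref{t:ous}), and hence for unital JB$^*$-algebras (Theorem~\ref{t:main}). The latter contains the theorem of Peralta and Saavedra, with no condition on the type $I_2$ part. To our knowledge it is also new for general unital C$^*$-algebras. We do not treat non-unital algebras, nor the results of \cite{PS25,LNW25,LNW26} about maps which are defined only on projections or preserve only certain distances.

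Apart from basic definitions, we rely on two classical results, Theorems~\ref{t:mank} and~\ref{t:WY} below. Versions of both already occur in the last step of the proof in \cite[\S 5]{PS25}, where Mankiewicz's theorem is likewise applied to order intervals. Some other ideas have precedents. The one-sided distance is related to the norm as the Funk metric on a cone is related to the Thompson metric, and detecting it with distant test points is in the spirit of the horofunction method of C.~Walsh \cite{Walsh}. The oscillation seminorm used below is the variation seminorm from the study of Hilbert isometries (see \cite{LRW}). The strategy of showing that an isometry which is locally the identity is the identity was applied to whole spheres by J.~Cabello S\'anchez \cite{Cabello}.

\section{Order unit spaces and a metric identification of the unit}\label{sec:unit}

An \emph{order unit space} is a non-zero real vector space $V$, partially ordered by a proper convex cone $V^+$, together with an element $\one\in V^+$ such that the numbers
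\[
M(v):=\min\{t\in\mathbb{R}: v\leq t\one\},\qquad m(v):=\max\{t\in\mathbb{R}: t\one\leq v\}=-M(-v)
\]
exist for every $v\in V$. In other words, $\one$ is an Archimedean order unit. The norm of $V$ is
\[
\|v\|:=\max\{M(v),M(-v)\},
\]
so that $\|v\|\leq t$ means $-t\one\leq v\leq t\one$. Completeness is not required. Throughout, $V$ and $W$ are order unit spaces, and the symbols $\one$, $M$ and $m$ are used in both.

The example to keep in mind is the self-adjoint part $\CA_{sa}$ of a non-zero unital JB$^*$-algebra $\CA$. It is a unital JB-algebra, and hence an order unit space for its usual cone, unit and norm \cite[Propositions 3.8.2 and 3.3.10]{HOS}. In this case $M(v)$ and $m(v)$ are the largest and the smallest spectral values of $v$. Every JBW$^*$-algebra is unital \cite[Lemma 4.1.7]{HOS}.

The following facts are immediate from the definitions. The functions $M$ and $m$ are continuous, order preserving and positively homogeneous. The first is subadditive, the second is superadditive, and
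\[
M(v+t\one)=M(v)+t,\qquad m(v+t\one)=m(v)+t\qquad(t\in\mathbb{R}).
\]
The \emph{oscillation} $\osc(v):=M(v)-m(v)$ is a seminorm which vanishes exactly on $\mathbb{R}\one$ and satisfies $\osc(v)\leq 2\|v\|$.

It is convenient to reflect the positive sphere $\RS_{V^+}=\{a\in V^+:\|a\|=1\}$, so that the unit moves to the origin. We set
\[
X_V:=\one-\RS_{V^+}=\{x\in V: m(x)=0,\ M(x)\leq 1\},\qquad X_V(r):=\{x\in X_V:\|x\|\leq r\}.
\]
For instance, if $V=\mathbb{R}^3$ with the coordinatewise order, $X_V$ consists of the three faces of the cube $[0,1]^3$ which contain the origin. Each $x\in X_V$ is positive, $\|x\|=M(x)$, and $tx\in X_V$ for $0\leq t\leq 1$. Moreover, for $v\in V$,
\begin{equation}\label{eq:normalize}
\osc(v)\leq 1\ \Longrightarrow\ v-m(v)\one \hbox{ and } M(v)\one-v \hbox{ lie in $X_V$ and have norm } \osc(v).
\end{equation}

\begin{lemma}\label{l:basic}
The following statements hold for all $x,y\in X_V$:
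\begin{enumerate}[$(a)$]
\item $0\leq M(y-x)\leq\|y\|$.
\item $\|y-x\|\leq\max\{\|x\|,\|y\|\}$.
\item If $\|y-x\|>\|x\|$, then $\|y-x\|=M(y-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $m$ to $y\leq x+M(y-x)\one$ gives $0\leq M(y-x)$, and applying $M$ to $y-x\leq y$ gives $M(y-x)\leq\|y\|$. This proves $(a)$. By symmetry $M(x-y)\leq\|x\|$, and $(b)$ and $(c)$ follow from the definition of the norm.
\end{proof}

Two metric properties single out the origin of $X_V$: inequality $(b)$, and the existence of a midpoint between $0$ and any other point.

\begin{proposition}\label{p:unit}
Every surjective isometry $\Phi:X_V\to X_W$ satisfies $\Phi(0)=0$. In particular, $\|\Phi(x)\|=\|x\|$ for all $x\in X_V$.
\end{proposition}

\begin{proof}
Put $e=\Phi(0)$ and $s=\|e\|$. By \eqref{eq:normalize}, $s\one-e\in X_W$, so $s\one-e=\Phi(x)$ for some $x\in X_V$, and $\|x\|=\|s\one-2e\|=s$. The element $y=\Phi(x/2)$ therefore satisfies
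\[
\|y-e\|=\|y-(s\one-e)\|=\tfrac{s}{2}.
\]
In terms of $u=y-\frac s2\one$, this reads $\|e\pm u-\frac s2\one\|=\frac s2$, and hence $0\leq e\pm u\leq s\one$. Since $m(e+u)+m(e-u)\leq m(2e)=0$, both $e+u$ and $e-u$ belong to $X_W$. Their preimages under $\Phi$ have norm $\|u\|$ and are at distance $2\|u\|$ from each other, so Lemma~\ref{l:basic}$(b)$ forces $u=0$. Thus $y=\frac s2\one$, and $m(y)=0$ gives $s=0$.
\end{proof}

\section{Preservation of one-sided distances}\label{sec:onesided}

To measure $M(y-x)$, we prolong the segment from $x$ to $y$ and correct it by a multiple of $\one$, until we reach a point $z\in X_V$ of norm one. The number $M(y-x)$ then appears as the difference $\|z-x\|-\|z-y\|$.

\begin{proposition}\label{p:onesided}
Let $\Phi:X_V\to X_W$ be a surjective isometry. Then
\[
M(\Phi(y)-\Phi(x))=M(y-x)\quad\hbox{for all $x,y\in X_V$ with }\|x\|+\|y\|\leq 1.
\]
\end{proposition}

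\begin{proof}
We may assume that $x\neq y$. By continuity (replace $x,y$ with $\rho x,\rho y$ and let $\rho\uparrow 1$), we may also assume that $\|x\|+\|y\|<1$.

The element $v=y-x$ is not a multiple of $\one$, because $m(x)=m(y)$ and $x\neq y$. Thus the continuous function $t\mapsto\osc(y+tv)$ tends to infinity as $t\to\infty$. Its value at $0$ is $\|y\|<1$, so it equals $1$ at some $t>0$. By \eqref{eq:normalize}, there is $\lambda\in\mathbb{R}$ such that $z=y+tv+\lambda\one$ is a norm-one element of $X_V$. From $z-y=tv+\lambda\one$ and $z-x=(t+1)v+\lambda\one$ we obtain
\begin{equation}\label{eq:between}
M(z-x)=M(z-y)+M(y-x),\qquad M(x-z)=M(x-y)+M(y-z).
\end{equation}
These identities, Lemma~\ref{l:basic}$(a)$ and the inequality $1=M(z)\leq M(z-y)+\|y\|$ yield
\[
M(y-z)\leq M(x-z)\leq\|x\|<1-\|y\|\leq M(z-y)\leq M(z-x).
\]
Consequently,
\begin{equation}\label{eq:test}
\|z-y\|=M(z-y)\qquad\hbox{and}\qquad\|z-x\|=M(z-x)>\|x\|.
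\end{equation}
By Proposition~\ref{p:unit}, we also have $\|\Phi(z)-\Phi(x)\|>\|\Phi(x)\|$. Hence Lemma~\ref{l:basic}$(c)$, applied in $W$, gives
\begin{align*}
\|z-x\|=M(\Phi(z)-\Phi(x))&\leq M(\Phi(z)-\Phi(y))+M(\Phi(y)-\Phi(x))\\
&\leq\|z-y\|+M(\Phi(y)-\Phi(x)).
\end{align*}
By \eqref{eq:between} and \eqref{eq:test}, this says that $M(y-x)\leq M(\Phi(y)-\Phi(x))$. The opposite inequality follows by applying the same argument to $\Phi^{-1}$ and the points $\Phi(x),\Phi(y)$, which have the same norms as $x,y$.
\end{proof}

Unlike the norm, $M$ behaves additively under translations by multiples of $\one$. We can therefore pass from $X_V$ to a set with interior points, and use the local form of the Mazur--Ulam theorem.

\begin{theorem}[{Mankiewicz \cite[Theorem 5]{Mankiewicz}}]\label{t:mank}
A surjective isometry between two closed convex sets with non-empty interior in real normed spaces extends to a surjective affine isometry between the spaces.
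\end{theorem}

\begin{proposition}\label{p:local}
Let $\Phi:X_V\to X_W$ be a surjective isometry. Then there is a surjective linear isometry $T:V\to W$ which coincides with $\Phi$ on $X_V(\frac12)$ and satisfies $T(\one)=\one$. Furthermore, $T$ is an order isomorphism and $T(X_V)=X_W$.
\end{proposition}

\begin{proof}
The order interval $I_V=\{u\in V:0\leq u\leq\frac12\one\}$ is the closed ball of centre $\frac14\one$ and radius $\frac14$. Its elements are precisely the sums
\[
u=x+t\one,\qquad x\in X_V,\quad t\geq 0,\quad\|x\|+t\leq\tfrac12,
\]
and the decomposition is unique because $t=m(u)$. The same holds in $W$. Since $\Phi$ is a norm-preserving bijection, the formula $F(x+t\one)=\Phi(x)+t\one$ defines a bijection $F:I_V\to I_W$. For $u=x+t\one$ and $u'=x'+t'\one$ in $I_V$, Proposition~\ref{p:onesided} gives
\[
M(F(u)-F(u'))=M(\Phi(x)-\Phi(x'))+t-t'=M(x-x')+t-t'=M(u-u').
\]
As $u$ and $u'$ can be interchanged, $F$ is an isometry. By Theorem~\ref{t:mank}, it extends to a surjective affine isometry $T:V\to W$, which agrees with $\Phi$ on $X_V(\frac12)$. Since $F(0)=0$ and $F(\frac12\one)=\frac12\one$, the map $T$ is linear and unital.

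Finally, the identity $M(v)=\big\|v+\|v\|\one\big\|-\|v\|$ shows that $T$ preserves $M$, and hence also $m$. This proves the last assertion.
\end{proof}

\section{Surjective isometries between positive spheres}\label{sec:main}

It remains to show that $T$ and $\Phi$ agree on all of $X_V$.

\begin{proposition}\label{p:rigid}
Let $\Psi:X_V\to X_V$ be a surjective isometry which fixes every point of $X_V(\frac12)$. Then $\Psi$ is the identity.
\end{proposition}

\begin{proof}
We claim that if $\frac12\leq r<1$ and $\Psi$ fixes $X_V(r)$ pointwise, then it fixes $X_V(r+\frac{1-r}{5})$ pointwise. Each application of the claim multiplies $1-r$ by $\frac45$. It follows that $\Psi$ fixes all points of norm less than one, and these are dense in $X_V$.

To prove the claim, take $x\in X_V$ whose norm $s$ satisfies $r<s\leq r+\frac{1-r}{5}$, so that
\begin{equation}\label{eq:step}
2(s-r)\leq\tfrac{1-s}{2}.
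\end{equation}
Suppose that $v=\Psi(x)-x$ is non-zero.

Let $u\in V$ with $\|u\|\leq\frac{1-s}{2}$. By \eqref{eq:normalize}, the element $y=M(u)\one-u$ lies in $X_V$, and $\|y\|\leq 1-s\leq r$. Thus $\Psi(y)=y$ and $\|x\|+\|y\|\leq 1$. Proposition~\ref{p:onesided} gives $M(x+v-y)=M(x-y)$ and $M(y-x-v)=M(y-x)$, that is,
\begin{equation}\label{eq:shift}
M(x+v+u)=M(x+u)\qquad\hbox{and}\qquad m(x+v+u)=m(x+u).
\end{equation}
Let $n$ be the least positive integer with $n\|v\|>\frac{1-s}{2}$, and put $w=x+nv$. Applying \eqref{eq:shift} to $u=0,v,\dots,(n-1)v$, we find that $M(w)=M(x)=s$ and $m(w)=m(x)=0$. Hence $w_0=\frac rs w$ belongs to $X_V(r)$, and it is fixed by $\Psi$.

The convex function $f(t)=\|x+tv-w_0\|$ therefore satisfies
\[
f(0)=\|x-w_0\|=\|\Psi(x)-\Psi(w_0)\|=f(1).
\]
Since $n\geq 1$, convexity implies that $f(0)\leq f(n)=\|w-w_0\|=s-r$. By \eqref{eq:step},
\[
n\|v\|=\|w-x\|\leq f(n)+f(0)\leq 2(s-r)\leq\tfrac{1-s}{2},
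\]
contrary to the choice of $n$. Thus $\Psi(x)=x$.
\end{proof}

\begin{theorem}\label{t:ous}
Let $V$ and $W$ be order unit spaces, and let $\Delta:\RS_{V^+}\to\RS_{W^+}$ be a surjective isometry. Then $\Delta$ has a unique linear extension $T:V\to W$, and $T$ is a unital isometric order isomorphism onto $W$.
\end{theorem}

\begin{proof}
The formula $\Phi(x)=\one-\Delta(\one-x)$ defines a surjective isometry $\Phi:X_V\to X_W$. Let $T$ be the map given by Proposition~\ref{p:local}. Proposition~\ref{p:rigid}, applied to $T^{-1}\circ\Phi$, shows that $\Phi=T$ on $X_V$. Therefore
\[
\Delta(a)=\one-T(\one-a)=T(a)\qquad(a\in\RS_{V^+}).
\]
The extension is unique because $\RS_{V^+}$ spans $V$.
\end{proof}

The Jordan product enters only now, through the Jordan form of Kadison's isometry theorem \cite{Kadison}.

\begin{theorem}[{Wright and Youngson \cite[Theorem 4]{WY}}]\label{t:WY}
A surjective linear isometry between unital JB-algebras which maps the unit to the unit is a Jordan isomorphism.
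\end{theorem}

\begin{theorem}\label{t:main}
Let $\CA$ and $\CB$ be unital JB$^*$-algebras, for example arbitrary JBW$^*$-algebras or unital C$^*$-algebras. Then each surjective isometry $\Delta:\RS_{\CA^+}\to\RS_{\CB^+}$ is the restriction of exactly one Jordan $^*$-isomorphism from $\CA$ onto $\CB$.
\end{theorem}

\begin{proof}
If one of the algebras is zero, both spheres are empty and both algebras are zero. Otherwise, Theorem~\ref{t:ous} extends $\Delta$ to a unital surjective linear isometry $T:\CA_{sa}\to\CB_{sa}$, which is a Jordan isomorphism by Theorem~\ref{t:WY}. Its complexification
\[
J(a+\mathrm{i}b)=T(a)+\mathrm{i}T(b)\qquad(a,b\in\CA_{sa})
\]
is a Jordan $^*$-isomorphism from $\CA$ onto $\CB$ extending $\Delta$. It is the only one, since the complex linear span of $\RS_{\CA^+}$ is $\CA$.
\end{proof}

\end{document}
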